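\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\Mzn}{\overline{\mathrm{M}}_{0,n}}
\DeclareMathOperator{\ord}{ord}
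\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Mori's program and almost all symmetric divisors]{Mori's program for $\Mzn$ fails for almost all symmetric divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Moon, which goes back to Hu and Keel, in the negative. For all but $O(n^{19/20})$ values of $k$, there is no $S_n$-equivariant birational contraction of $\Mzn$ which contracts every boundary divisor other than $B_k$. We also show that the symmetric divisors with a finitely generated section ring are confined to a part of the symmetric effective cone of relative volume $O(n^{-1/20})$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that \textbf{Mori's program} for $\Mzn$, the moduli space of stable $n$-pointed rational curves, breaks down for a typical symmetric divisor when $n$ is large. The program has two steps. One first finds the effective cone. Then one describes, for each effective divisor $D$, the model $\mathrm{Proj}\, R(D)$, where
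\[
	R(D) := \bigoplus_{m \ge 0} H^{0}(\Mzn, \cO(\lfloor mD \rfloor)).
\]
The second step requires $R(D)$ to be finitely generated.

Hu and Keel asked in \cite{HK00} whether $\Mzn$ is a Mori dream space. Castravet and Tevelev proved that it is not for $n \ge 134$ (\cite{CT15}). The bound was lowered in \cite{GK16, HKL18, Mul25}, and Braun recently reached the optimal bound $n \ge 7$ (\cite{Bra26}). None of these results is about $S_n$-invariant divisors (or \textbf{symmetric} divisors), which behave much better. Let $B_j$ be the sum of the boundary divisors whose general curve has $j$ marked points on one of its two components. By Keel and McKernan, the symmetric effective cone is the simplicial cone spanned by $B_2, \dots, B_{\lfloor n/2 \rfloor}$ (\cite[Theorem 1.3]{KM96}). Symmetric nef divisors are semi-ample for $n \le 19$ (\cite{MS16}), and Moon carried out the whole program with symmetric divisors for $n = 6$ and $n = 7$ (\cite{Moo14a, Moo14b}). Alexeev's counterexample to the F-conjecture (\cite{Ale26}), together with \cite{FM25}, shows that the symmetric nef cone is not the predicted one, but it does not address finite generation.

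In \cite{Moo14b}, Moon predicted that the program with symmetric divisors meets no obstruction for any $n$. He singled out the following problem and expected a positive answer. Hu and Keel had listed the same contractions among the consequences of the Mori dream property (\cite[3.4]{HK00}).

\begin{question}\label{que:Moon}
Let $2 \le k \le \lfloor n/2 \rfloor$. Does $\Mzn$ have a contraction $\Mzn \dashrightarrow \rM(k)$ under which $B_k$ is the only part of the boundary to survive as a divisor?
\end{question}

Since the question belongs to the program with symmetric divisors, a \textbf{contraction} will mean an $S_n$-equivariant birational map to a normal projective $S_n$-variety whose inverse contracts no divisor. The space $\rM(2)$ is the GIT quotient $(\PP^1)^n /\!/ \mathrm{SL}_2$. The space $\rM(3)$ is the Igusa quartic for $n = 6$, and it is the last model of \cite{Moo14b} for $n = 7$.

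\subsection{The first main result - Contractions of the boundary}

Our results hold for the following values of $k$. Here $k_0$ is an absolute constant, which is fixed in Proposition \ref{prop:base}.

\begin{definition}\label{def:typical}
An integer $2 \le k \le \lfloor n/2 \rfloor$ is \textbf{typical} for $n$ if the Euclidean algorithm for $n-2$ and $k-1$ contains a division whose divisor is at least $k_0$ and whose quotient is at least $9$.
\end{definition}

Every $k$ with $k_0 < k \le n/9$ is typical. Moreover, only $O(n^{19/20})$ values of $k$ are not typical (Lemma \ref{lem:count}).

\begin{theorem}[Theorem \ref{thm:contraction}]\label{thm:contractionintro}
If $k$ is typical for $n$, then no contraction of $\Mzn$ contracts all $B_j$ with $j \ne k$. Thus $\rM(k)$ does not exist.
\end{theorem}

\subsection{The second main result - Section rings}

The failure of finite generation is not limited to special rays. Let $\psi$ be the sum of the cotangent line classes. Let $\cC_k$ be the interior of the simplicial cone spanned by $\psi - B_k$ and the divisors $B_j$ with $j \ne k$. It is an open subset of the symmetric effective cone. We measure a subcone by the volume of its intersection with the simplex whose vertices are the $B_j$, and we give this simplex volume one.

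\begin{theorem}[Theorem \ref{thm:rings}]\label{thm:ringsintro}
If $k$ is typical for $n$, then $R(D)$ is not finitely generated for any $\QQ$-divisor $D \in \cC_k$. The union of these cones has volume $1 - O(n^{-1/20})$.
\end{theorem}

So the first step of the program has the simplest possible answer, while the second step fails almost everywhere. This says much more than that $\Mzn/S_n$ is not a Mori dream space, which a single bad divisor would show.

Both theorems come from the study of one affine chart of the hypothetical space $\rM(k)$. We group the marked points into blocks. The boundary divisors in the chart then correspond to solutions of a subset sum problem. When $n \ge 8k$ we choose the sizes of the blocks so that a localized Cox ring of a blown-up toric variety is a direct summand of the coordinate ring of the chart. The use of blown-up toric varieties is due to Castravet and Tevelev, and their theorem, which rests on \cite{GNW94}, is our source of non-finite generation. To reach larger $k$, we show that the obstruction passes from $(n,k)$ to $(n+k-1,k)$. This is where the Euclidean algorithm enters.

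\subsection{Structure of the paper}

Section \ref{sec:functions} sets up expansions of functions along boundary strata. In Section \ref{sec:charts} we define the obstruction to finite generation. We construct it for $n \ge 8k$ in Section \ref{sec:base}. In Section \ref{sec:Euclid} we extend it to all typical $k$ and prove Theorems \ref{thm:contractionintro} and \ref{thm:ringsintro}.

The ground field is $\CC$ throughout.

\section{Divisors and functions on $\Mzn$}\label{sec:functions}

\subsection{Divisors on $\Mzn$}

For a finite set $Z$, let $\cP_Z$ be the polynomial ring in the variables $x_i$, $i \in Z$, with all differences $x_i - x_j$ inverted. For $S \subset Z$, let $\ord_S$ be the order of vanishing along the diagonal on which the $x_i$, $i \in S$, coincide. It is a valuation, and we take it to be trivial if $|S| \le 1$. A \textbf{form} on $Z$ is a nonzero element $G \in \cP_Z$ which is homogeneous and translation invariant. Its degree may be negative, and $\ord_Z G = \deg G$.

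Let $[n] = \{1, \dots, n\}$. The ring $\cO(\rM_{0,n})$ consists of the elements of $\cP_{[n]}$ killed by the three derivations $\sum_i x_i^{e}\,\partial/\partial x_i$, $e = 0,1,2$. If $2 \le |S| \le n-2$, then on this ring $\ord_S = \ord_{S^c}$ is the order along the boundary divisor $B_S = B_{S^c}$. Recall that
\[
	\psi = \sum_{j=2}^{\lfloor n/2 \rfloor} \theta_j B_j, \qquad \theta_j := \frac{j(n-j)}{n-1}
\]
(see \cite[Section 2]{Moo14b}).

A \textbf{weighting} $c$ of $[n]$ is a collection of rational numbers $c_{ij} = c_{ji}$ for $i \ne j$. We write $c(S) = \sum_{i \in S,\, j \notin S} c_{ij}$. The next lemma is a standard way of writing Keel's relations (\cite{Kee92}, see also \cite{Fed14}).

\begin{lemma}\label{lem:Keel}
If $c(\{i\}) = 1$ for all $i$, then $\psi \sim_{\QQ} \sum c(S) B_S$, where each boundary divisor is counted once.
\end{lemma}

\begin{proof}
The numbers $w_{ij} = \frac{2}{n-1} - 2c_{ij}$ satisfy $\sum_{j \ne i} w_{ij} = 0$. So for a sufficiently divisible $d$, the product $u = \prod_{i<j}(x_i - x_j)^{d w_{ij}}$ is a unit on $\rM_{0,n}$. We have $\ord_S u = -\frac{d}{2} w(S) = d(c(S) - \theta_{|S|})$.
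\end{proof}

\subsection{Expansions along boundary strata}

A \textbf{tree} on $Z$ is a collection $\cT$ of proper subsets of $Z$, each with at least two elements, such that any two are nested or disjoint. Its \textbf{vertices} are the members of $\cT$ and the \textbf{root} $Z$. The \textbf{children} of a vertex $V$ are the maximal proper subsets of $V$ among the members of $\cT$ and the singletons.

Fix a total order on $Z$ and put $y_U = x_{\min U}$. The \textbf{root coordinates} are the $y_U$, where $U$ is a child of $Z$. The coordinates at $V \in \cT$ are the nonzero differences $y_U - y_V$, where $U$ is a child of $V$. We call the latter \textbf{inner coordinates}. Together they form a basis of the linear forms in the $x_i$.

For $S \in \cT$, let $\sigma_S(\tau)$ be the substitution $x_i \mapsto y_S + \tau(x_i - y_S)$ for $i \in S$. It multiplies the coordinates at the vertices $V \subset S$ by $\tau$ and fixes the other coordinates. So these substitutions commute and define a $\ZZ^{\cT}$-grading. We order $\ZZ^{\cT}$ componentwise. The difference $x_i - x_j$ has a unique term of least degree. It is $y_U - y_{U'}$, where $U \ni i$ and $U' \ni j$ are distinct children of the same vertex. Expanding the inverses in geometric series, we write any $f \in \cP_Z$ as
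\[
	f = \sum_{m \in \ZZ^{\cT}} f_m .
\]
Here $f_m \in \cP_Z$ has degree $m$, and its denominator is a product of such differences $y_U - y_{U'}$. The set $\Supp_{\cT} f = \{m \mid f_m \ne 0\}$ is bounded below. We put $m_U = 0$ if $U$ is a singleton.

Let $m \in \Supp_{\cT} f$. The \textbf{factor} of $f_m$ at a vertex $V$ is obtained by giving general complex values to the coordinates at all other vertices. We regard it as a function of the $y_U$, where $U$ runs over the children of $V$.

\begin{lemma}\label{lem:expansion}
Let $f \in \cP_Z$ and $m \in \Supp_{\cT} f$.
\begin{enumerate}
\item If $\cT \subset \cT'$, then $\Supp_{\cT} f$ is the projection of $\Supp_{\cT'} f$. If $\cT \cup \{S\}$ is a tree, then $\ord_S f_m \ge \ord_S f$. If moreover $S \notin \cT$, then $(m, \ord_S f_m) \in \Supp_{\cT \cup \{S\}} f$.
\item Let $G$ be the factor of $f_m$ at $V$. If $J$ is a set of children of $V$ with union $S$, then
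\[
	\ord_S f_m = \ord_J G + \sum_{U \in J} m_U .
\]
If $V \in \cT$, then $G$ is a form of degree $m_V - \sum_U m_U$, the sum being over all children. If $f$ is a form, the same holds for $V = Z$ with $m_Z = \deg f$.
\item Suppose that $f \in \cO(\rM_{0,n})$ and that $m$ is a minimal element of $\Supp_{\cT} f$. Then $f_m$ has degree $-2m_U$ as a rational function of each root coordinate $y_U$. If $m = 0$, then $f_m$ is $\mathrm{PGL}_2$-invariant as a function of the root coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
The expansion for $\cT'$ is obtained by expanding each $f_m$ further, and $\ord_S$ is the least degree with respect to $\sigma_S$. This gives (1).

In (2), the substitution $\sigma_S(\tau)$ shrinks the points $y_U$, $U \in J$, toward one of them. On the coordinates at the other vertices it acts as $\prod_{U \in J} \sigma_U(\tau)$, which multiplies $f_m$ by $\tau^{\sum_{U \in J} m_U}$. The formula follows, and the degree is computed in the same way.

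For (3), the derivation $\sum x_i^2\, \partial/\partial x_i$ sends an inner coordinate $y_{U'} - y_V$ to $(y_{U'} - y_V)(y_{U'} + y_V)$. If $U$ is the child of the root containing $V$, then $y_{U'} + y_V$ equals $2y_U$ plus terms of positive degree. By the minimality of $m$, the part of degree $m$ of the equation $\sum x_i^2\, \partial f/\partial x_i = 0$ is therefore
\[
	\sum_U \Big( y_U^2 \frac{\partial}{\partial y_U} + 2 m_U y_U \Big) f_m = 0 .
\]
The leading term at $y_U = \infty$ gives the first claim. If $m = 0$, the other two derivations show that $f_0$ is also killed by $\sum_U \partial/\partial y_U$ and $\sum_U y_U\, \partial/\partial y_U$.
\end{proof}

\subsection{Numerical results on forms}

The following inequalities come from the curves of \cite[Lemma 4.8]{KM96}, along which one node moves on a fixed component. We need them without any symmetry assumption, so we give the proof.

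\begin{lemma}\label{lem:KM}
Let $G$ be a form on $Z$ and let $S \subset Z$.
\begin{enumerate}
\item If $|S| \ge 3$, then $\sum_{a \in S} \ord_{S \setminus \{a\}} G \le (|S|-2) \ord_S G$.
\item If $\emptyset \ne S \ne Z$, then
\[
	\ord_{Z \setminus S} G + \sum_{a \notin S} \ord_{S \cup \{a\}} G \le \deg G + (|Z \setminus S| - 1) \ord_S G .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $S = Z$, and let $d = \deg G$. Substitute $x_a = 1/(t - \alpha_a)$ for general $\alpha_a \in \CC$. We obtain a nonzero rational function of $t$. It has order at least $2d$ at $\infty$, order at least $\ord_{S \setminus \{a\}} G - d$ at $\alpha_a$, and no other poles. Its orders sum to zero, which gives the inequality. In general, take $\cT = \{S\}$ and $m = \ord_S G$, and apply this case to the factor of $G_m$ at $S$.

(2) Suppose first that $S = \{b\}$. As a rational function of $x_b$, the form $G$ has degree $\deg G - \ord_{Z \setminus S} G$. Its finite poles lie among the points $x_a$, so this degree is at least $\sum_{a \ne b} \ord_{\{a,b\}} G$. In general, take $\cT = \{S\}$ and $m = \ord_S G$, and apply this case to the factor of $G_m$ at the root. By Lemma \ref{lem:expansion} we get
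\[
	\ord_{Z \setminus S} G + \sum_{a \notin S} (\ord_{S \cup \{a\}} G - m) \le \deg G - m . \qedhere
\]
\end{proof}

\section{Affine charts}\label{sec:charts}

For a collection $\cS$ of subsets of $[n]$, let
\[
	\cA(\cS) := \{ f \in \cO(\rM_{0,n}) \mid \ord_S f \ge 0 \mbox{ for all } S \in \cS \}.
\]

\begin{definition}\label{def:obstruction}
Let $2 \le k \le n-2$. An \textbf{obstruction} for $(n,k)$ consists of the following data.
\begin{enumerate}
\item A weighting $c$ of $[n]$ such that all $c_{ij} \ge 0$, all $c(\{i\}) = 1$, and $c(S) \ge 1$ whenever $|S| = k$. We put $\cS = \{S \mid |S| = k,\ c(S) = 1\}$.
\item A subalgebra $\cB \subset \cA(\cS)$ which is not Noetherian, and on which $\ord_S \ge 0$ whenever $c(S) = 0$.
\item A $\cB$-linear map $\rho : \cA(\cS) \to \cB$ with $\rho(1) = 1$.
\end{enumerate}
\end{definition}

By taking complements, an obstruction for $(n,k)$ is also one for $(n,n-k)$. The condition on sets with $c(S) = 0$ is needed only in Section \ref{sec:Euclid}.

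\begin{proposition}\label{prop:criterion}
Suppose that $k \le n/2$ and that there is an obstruction for $(n,k)$. Then $R(D)$ is not finitely generated for any $\QQ$-divisor $D \in \cC_k$.
\end{proposition}

\begin{proof}
After scaling, $D = \psi - B_k + \sum_{j \ne k} e_j B_j$ with all $e_j > 0$. By Lemma \ref{lem:Keel}, $D$ is $\QQ$-linearly equivalent to
\[
	D' = \sum c(S) B_S - B_k + \sum_{j \ne k} e_j B_j .
\]
This divisor is effective, and its components are exactly the boundary divisors other than the $B_S$ with $S \in \cS$. Localize $R(D)$ at a section defining a multiple of $D'$. The part of degree zero is the ring of regular functions on the complement of $D'$, which is $\cA(\cS)$. So if $R(D)$ is finitely generated, then $\cA(\cS)$ is Noetherian. But the map $\rho$ shows that $I\cA(\cS) \cap \cB = I$ for every ideal $I \subset \cB$. Hence $\cB$ would be Noetherian as well.
\end{proof}

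We will construct $\rho$ by taking a constant term. The next lemma says that if a cluster $W$ can pass through all the other points without creating a pole, then the constant term does not see $W$.

Let $\cT$ be a tree on $[n]$, and let $W \in \cT$ be a child of the root. Let $C$ be the set of the other children of the root, and assume that $|C| \ge 3$. Fix complex values of the inner coordinates such that at each $V \in \cT$ the points $y_U$ are distinct. For $f \in \cO(\rM_{0,n})$, let $\bar f$ be the result of substituting these values in $f_0$.

\begin{lemma}\label{lem:forget}
Suppose that there are linear forms $\ell_a$ on $\QQ^{\cT}$, for $a \in C$, such that
\[
	\ord_{W \cup a} f_m \ge -\ell_a(m) \qquad \mbox{for all } m \in \Supp_{\cT} f,
\]
and such that every coefficient of $\ell(m) := (|C|-2) m_W + \sum_{a \in C} (m_a + \ell_a(m))$ is positive. Then $\bar f$ does not depend on $y_W$, and $\bar f \in \cO(\rM_{0,C})$. If $J \subset C$ has union $S$, then
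\[
	\ord_J \bar f \ge \ord_S f_0 = \ord_{W \cup S} f_0 .
\]
\end{lemma}

\begin{proof}
Let $m$ be a minimal element of $\Supp_{\cT} f$, and let $G$ be the factor of $f_m$ at the root. As a function of $y_W$, it has degree $-2m_W$ and its finite poles lie among the $y_a$. By Lemma \ref{lem:expansion},
\[
	-2 m_W \ge \sum_{a \in C} \ord_{\{W,a\}} G \ge -\sum_{a \in C} (\ell_a(m) + m_a + m_W).
\]
Thus $\ell(m) \ge 0$.

We may assume that $f_0 \ne 0$. There is a minimal element $m \le 0$ of the support. Since $\ell$ has positive coefficients, $m = 0$. So $f_0$ is invariant in the root coordinates and has degree zero in $y_W$. It has no pole at $y_W = y_a$, because $\ell_a(0) = 0$. Hence it does not depend on $y_W$. By Lemma \ref{lem:expansion}(2), both $\ord_S f_0$ and $\ord_{W \cup S} f_0$ are then the order of $f_0$ along the diagonal of the $y_a$, $a \in J$. Fixing the inner coordinates cannot lower this order.
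\end{proof}

\section{The obstruction for $n \ge 8k$}\label{sec:base}

\begin{proposition}\label{prop:base}
There is a constant $k_0 \ge 6$ such that an obstruction for $(n,k)$ exists whenever $k \ge k_0$ and $n \ge 8k$.
\end{proposition}

\subsection{Outline of the proof}

The ring $\cB$ is defined in Section \ref{ssec:ring}. Its elements are functions of several light points on $\PP^1$, with controlled poles at $0$, $1$, $\infty$ and no poles where light points meet each other. In Section \ref{ssec:blocks} we replace these points by blocks of marked points, so that the conditions at $0$, $1$, $\infty$ are imposed by components of $B_k$.

The difficulty is that two light blocks contain far fewer than $k$ points. So nothing directly forbids a pole where they meet. We therefore add a reservoir $W$ of small blocks of sizes $Q$ and $Q+1$. The semigroup generated by $Q$ and $Q+1$ has gaps near zero, and this keeps the reservoir from imposing new conditions at $0$, $1$, $\infty$. It has no gaps far from zero, and this leads to a maximum principle (Section \ref{ssec:maximum}) which excludes the unwanted poles. We construct $\rho$ in Section \ref{ssec:retraction}.

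\subsection{A ring which is not Noetherian}\label{ssec:ring}

The Losev--Manin space $\overline{\mathrm{LM}}_{r+3}$ is a smooth projective toric variety with torus $(\CC^*)^r$. Its rays are generated by the vectors $\pm \sum_{i \in T} e_i$ for $\emptyset \ne T \subset [r]$. Let $X$ be its blow-up at $(1, \dots, 1)$. Castravet and Tevelev proved that if $X$ is a Mori dream space then so is $\Mb_{0,r+2}$, and that $\Mb_{0,134}$ is not one (\cite[Theorem 1.1 and Corollary 1.4]{CT15}). We fix $r = 132$, so $X$ is not a Mori dream space.

Let $\Omega = \PP^1 \setminus \{0,1,\infty\}$. Then $\Omega^r$ is an open subset of $X$, with coordinates $z_1, \dots, z_r$. Let $\cD$ be the set of components of its complement. These are the toric divisors, the proper transforms of the divisors $z_i = 1$, and the exceptional divisor. For each $E \in \cD$ there are $g(E) \in \{0,1,\infty\}$ and $\emptyset \ne T(E) \subset [r]$ such that $\ord_E$ is the order along the subvariety $\{z_i = g(E) \mid i \in T(E)\}$ of $(\PP^1)^r$.

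Introduce a further coordinate $z_E$ for each $E \in \cD$. Let $\cB$ be the ring of regular functions on $\Omega^{[r] \sqcup \cD}$ which have nonnegative order along each of the subvarieties
\begin{equation}\label{eqn:walls}
	\{ z_E = g(E), \ z_i = g(E) \mbox{ for } i \in T(E) \} \subset (\PP^1)^{[r] \sqcup \cD}, \qquad E \in \cD .
\end{equation}

\begin{lemma}\label{lem:ring}
The ring $\cB$ is not Noetherian.
\end{lemma}

\begin{proof}
Let $t_E$ be $z_E$, $1 - z_E$, or $1/z_E$, according as $g(E)$ is $0$, $1$, or $\infty$. Put $u_\lambda = \prod_E (1 - \lambda t_E)$. A regular function on $\Omega^{[r] \sqcup \cD}$ has the shape $u_1^{-d} \sum_m h_m t^m$, where $m \in \ZZ^{\cD}$ and $h_m \in \cO(\Omega^r)$. Its order along \eqref{eqn:walls} is $\min_m (\ord_E h_m + m_E)$. Therefore $\cB = \cR[1/u_1]$, where
\[
	\cR = \bigoplus_{m \in \ZZ^{\cD}} H^0\Big(X, \cO\big(\textstyle\sum m_E E\big)\Big)\, t^m .
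\]

Suppose that $\cB$ is Noetherian. The automorphism $t_E \mapsto \lambda t_E$ of $\cR$ shows that $\cR[1/u_\lambda]$ is Noetherian for all $\lambda \ne 0$. The elements $u_1, \dots, u_{|\cD|+1}$ generate the unit ideal, so $\cR$ is Noetherian.

The divisors in $\cD$ generate $\mathrm{Pic}(X)$. Choose $\cD' \subset \cD$ which gives a basis of $\mathrm{Pic}(X)_{\QQ}$. The part of $\cR$ with $m \in \ZZ^{\cD'}$ is a Cox ring of $X$. It is a direct summand of $\cR$, so it is Noetherian. The degree with respect to an ample divisor gives it a nonnegative grading whose part of degree zero is $\CC$. So it is finitely generated, and $X$ is a Mori dream space by \cite[Proposition 2.9]{HK00}. This is a contradiction.
\end{proof}

\subsection{The blocks}\label{ssec:blocks}

Put $Q = 2^{r+1}$ and $\mu = \lceil 2k/Q \rceil$. From now on $k$ is large in terms of $Q$, and $n \ge 8k$. We divide $[n]$ into the following \textbf{blocks}:
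\begin{itemize}
\item three \textbf{heavy} blocks $H_0$, $H_1$, $H_\infty$, each of size $k - 2Q - 1$;
\item a block $P_i$ of size $2^i$ for each $i \in [r]$;
\item a block $P_E$ of size $2Q + 1 - \sum_{i \in T(E)} 2^i$ for each $E \in \cD$;
\item $2\mu$ \textbf{reservoir} blocks, $\mu$ of size $Q$ and $\mu$ of size $Q+1$;
\item \textbf{spare} blocks, of size $Q$ or $Q+1$, which fill the rest of $[n]$.
\end{itemize}
The first four kinds use $(7 + 2/Q)k + O(1)$ points. So at least $Q^2$ points remain, and the spare blocks exist. We call the blocks $P_i$, the blocks $P_E$, and the spare blocks \textbf{light}. Their sizes lie between $2$ and $2Q$. Note that $\sum_i |P_i| < Q$ and $|P_E| > Q+1$.

Let $\cS_0$ be the collection of all unions of blocks which have exactly $k$ elements. For $S \in \cS_0$, let $q(S)$ be the number of pairs $(g,E)$ such that $H_g \cup P_E \subset S$ and $g \ne g(E)$. Let
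\[
	\cS = \{ S \in \cS_0 \mid q(S) = 0 \}.
\]

\begin{lemma}\label{lem:weighting}
There is a weighting $c$ with all $c_{ij} > 0$ which satisfies Definition \ref{def:obstruction}(1) and defines the collection $\cS$.
\end{lemma}

\begin{proof}
For a block $a$, let $\chi_a$ be the function on $\cS_0$ which is $1$ if $a \subset S$ and $0$ otherwise. Consider the $\QQ$-vector space of functions on $\cS_0$ of the shape $S \mapsto e(S)$, where $e$ is a weighting with all $e(\{i\}) = 0$.

This space contains $(\chi_a - \chi_b)^2$ for $a \ne b$. To see this, choose distinct $i, i' \in a$ and distinct $j, j' \in b$, and let the nonzero weights be $e_{ij} = e_{i'j'} = \frac12$ and $e_{ii'} = e_{jj'} = -\frac12$. On $\cS_0$ we have
\[
	\sum_b |b| (\chi_a - \chi_b)^2 = k + (n-2k)\chi_a, \qquad
	\sum_{a,b} |a||b| (\chi_a - \chi_b)^2 = 2k(n-k).
\]
Since $n \ne 2k$, the space contains $1$, each $\chi_a$, and hence each $\chi_a \chi_b$. So it contains $q$. Let $e$ be a weighting as above which represents $q$.

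Let $c^0_{ij} = 1/(|a|-1)$ if $i$ and $j$ lie in the same block $a$, and $c^0_{ij} = 0$ otherwise. Then $c^0(S) \ge 0$, with equality exactly when $S$ is a union of blocks. For a small rational $\eta > 0$, put
\[
	c_{ij} = \frac{1}{k(n-k)} + \Big(1 - \frac{1}{\theta_k}\Big) c^0_{ij} + \eta\, e_{ij} .
\]
These numbers are positive, and $c(\{i\}) = 1$. If $|S| = k$, then
\[
	c(S) - 1 = (1 - 1/\theta_k)\, c^0(S) + \eta\, e(S).
\]
This is positive for $S \notin \cS_0$, and it equals $\eta\, q(S)$ for $S \in \cS_0$.
\end{proof}

Represent each block $a$ by the point $y_a = x_{\min a}$. Choose the coordinate on $\PP^1$ in which $H_0$, $H_1$, $H_\infty$ are at $0$, $1$, $\infty$. Let $z_i$ and $z_E$ be the positions of $P_i$ and $P_E$. This makes $\cB$ a subring of $\cO(\rM_{0,n})$. Put
\[
	S_E = H_{g(E)} \cup P_E \cup \bigcup_{i \in T(E)} P_i .
\]
Then $S_E \in \cS$, and $\ord_{S_E}$ restricts to the order along \eqref{eqn:walls}.

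\begin{lemma}\label{lem:contains}
We have $\cB \subset \cA(\cS)$.
\end{lemma}

\begin{proof}
Let $S \in \cS$. It contains at most one heavy block. If it contains none, then all $z_i$ and $z_E$ lie in $\Omega$ at a general point of $B_S$, so $\ord_S \ge 0$ on $\cB$.

Suppose that $S \supset H_g$. Let $s$ be the total size of the blocks $P_i$ and $P_E$ in $S$. Then $2Q + 1 - s$ is a sum of terms $Q$ and $Q+1$, so $s \in \{0, 1, Q, Q+1, 2Q+1\}$. If $S$ contains no $P_E$, then $s$ is even and less than $Q$. Thus $s = 0$, and we conclude as before. If $S \supset P_E$, then $s = 2Q+1$, and $S$ contains no other block $P_{E'}$. By the uniqueness of binary expansions, $P_i \subset S$ exactly when $i \in T(E)$. Finally $g = g(E)$, because $q(S) = 0$. So $S = S_E$, and $\ord_S \ge 0$ on $\cB$ by definition.
\end{proof}

\subsection{A maximum principle}\label{ssec:maximum}

For a set $J$ of blocks, let $\|J\|$ be the sum of their sizes.

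\begin{lemma}\label{lem:maximum}
Let $Z$ be the set consisting of all reservoir blocks and at most two light blocks. Let $G$ be a form on $Z$ such that $\ord_J G \ge 0$ whenever $\|J\| = k$. If $k$ is large in terms of $Q$, then $\deg G \ge 0$.
\end{lemma}

\begin{proof}
Suppose that $\deg G < 0$. Put $N = |Z| = 4k/Q + O(1)$ and $p(J) = -\ord_J G$. Lemma \ref{lem:KM} gives
\begin{align}
	(|J| - 2)\, p(J) &\le \sum_{a \in J} p(J \setminus \{a\}) && (|J| \ge 3), \label{eqn:down}\\
	(|Z \setminus J| - 1)\, p(J) &\le p(Z \setminus J) + \sum_{a \notin J} p(J \cup \{a\}) && (\emptyset \ne J \ne Z). \label{eqn:up}
\end{align}
For $-2Q \le j \le Q^2 + 2Q$, let $h_j$ be the maximum of $0$ and all $p(J)$ with $\|J\| = k - j$. We call these sets $J$ \textbf{near}. Let $h = \max_j h_j$. By assumption, $h_0 = 0$.

For large $k$, a near set $J$ has at least $N/9$ elements, because all blocks in $Z$ have size at most $2Q$. Its complement satisfies $\|Z \setminus J\| > k$. The complement also contains at least $\mu - k/Q - 2 \ge N/5$ blocks of each of the sizes $Q$ and $Q+1$. Below, $\varepsilon$ denotes a positive number which depends only on $k$ and $Q$ and tends to zero as $k \to \infty$.

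\emph{Step 1.} By \eqref{eqn:down}, the quantity $p(J)/\binom{|J|}{2}$ is at most its average over the sets $J \setminus \{a\}$. If we remove blocks one at a time from a set with $\|J\| > k$, we must meet a near set. Since near sets have at least $N/9$ elements, it follows that
\begin{equation}\label{eqn:large}
	p(J) \le 100\, h \qquad \mbox{whenever } \|J\| > k .
\end{equation}

\emph{Step 2.} Let $Q' \in \{Q, Q+1\}$, and let $\|J\| = k - j$ with $1 \le j \le Q^2 + 2Q$. All the sets $J \cup \{a\}$ are near, and for at least a fifth of them $|a| = Q'$. With $u = |Z \setminus J|$, the inequalities \eqref{eqn:up} and \eqref{eqn:large} give
\[
	(u-1)\, p(J) \le 100\, h + u h - \frac{u}{5}(h - h_{j - Q'}).
\]
Therefore $h - h_j \ge \frac15 (h - h_{j-Q'}) - \varepsilon h$. Every integer $j$ with $Q^2 \le j \le Q^2 + 2Q$ is a sum of at most $Q+2$ terms $Q$ and $Q+1$. Starting from $h_0 = 0$, we obtain
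\[
	h_j \le (1 - 5^{-Q-2} + 2\varepsilon)\, h \qquad \mbox{for } Q^2 \le j \le Q^2 + 2Q .
\]

\emph{Step 3.} For $-2Q \le j < Q^2$, the inequality \eqref{eqn:down} gives
\[
	h_j \le (1 + \varepsilon) \max_{j < j' \le j + 2Q} h_{j'} .
\]
After at most $Q^2 + 2Q$ applications we reach the range of Step 2. Hence
\[
	h \le (1 + \varepsilon)^{Q^2 + 2Q}\, (1 - 5^{-Q-2} + 2\varepsilon)\, h .
\]
For large $k$ this forces $h = 0$. Then \eqref{eqn:large} gives $-\deg G = p(Z) \le 0$, which is a contradiction.
\end{proof}

\subsection{The retraction}\label{ssec:retraction}

Let $W$ be the union of the reservoir blocks. Match the reservoir blocks of size $Q$ with those of size $Q+1$. This divides $W$ into sets $W_1, \dots, W_\mu$ of size $2Q+1$. Let $\cT$ be the tree which consists of all blocks, the sets $W_l$, and $W$. For a set $T$ of at most two light blocks, let $W_T$ be the union of $W$ and the blocks in $T$. Put
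\[
	\ell_T(m) = \sum_{a \subset W_T} \frac{|W_T| - k}{k - |a|}\, m_a ,
\]
where $a$ runs over blocks. The coefficients in this sum are positive.

\begin{lemma}\label{lem:bounds}
Let $f \in \cA(\cS)$ and $m \in \Supp_{\cT} f$.
\begin{enumerate}
\item For a set $T$ of at most two light blocks, $\ord_{W_T} f_m \ge -\ell_T(m)$.
\item For a heavy block $H$, we have $\ord_{W \cup H} f_m \ge -\ell_H(m)$, where
\[
	\ell_H(m) := \ell_{\emptyset}(m) + (\mu - 1) m_H + \sum_l m_{W_l} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cT'$ consist of all blocks and $W_T$. By Lemma \ref{lem:expansion}(1), it is enough to show that
\begin{equation}\label{eqn:light}
	m_{W_T} + \ell_T(m) \ge 0 \qquad \mbox{for all } m \in \Supp_{\cT'} f .
\end{equation}
The same inequality then holds for every tree containing $\cT'$.

Let $G$ be the factor of $f_m$ at $W_T$. It is a form on the set $Z$ of blocks in $W_T$, of degree $m_{W_T} - \sum_{a \in Z} m_a$. If $J \subset Z$ and $\|J\| = k$, then the union of $J$ belongs to $\cS$. So $\ord_J G + \sum_{a \in J} m_a \ge 0$. Put
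\[
	w_{ab} = \frac{m_a |b|}{k - |a|} + \frac{m_b |a|}{k - |b|}, \qquad \mbox{so that} \qquad
	\sum_{\{a,b\} \subset J} w_{ab} = \sum_{a \in J} \frac{\|J\| - |a|}{k - |a|}\, m_a
\]
for every $J \subset Z$. For a sufficiently divisible $d > 0$, the form $G^d \prod_{\{a,b\}} (y_a - y_b)^{d w_{ab}}$ satisfies the assumption of Lemma \ref{lem:maximum}. Its degree is $d(m_{W_T} + \ell_T(m))$. This proves \eqref{eqn:light}.

(2) Now let $\cT'$ consist of all blocks, the sets $W_l$, and $W \cup H$. Again it is enough to show that $m_{W \cup H} + \ell_H(m) \ge 0$ for $m \in \Supp_{\cT'} f$. Let $G$ be the factor of $f_m$ at $W \cup H$. It is a form on $\{H, W_1, \dots, W_\mu\}$, and Lemma \ref{lem:KM}(2) gives
\[
	\ord_{\{W_1, \dots, W_\mu\}} G + \sum_l \ord_{\{H, W_l\}} G \le m_{W \cup H} - m_H - \sum_l m_{W_l} .
\]
Since $H \cup W_l \in \cS$, we have $\ord_{\{H,W_l\}} G \ge -m_H - m_{W_l}$. The first term equals $\ord_W f_m - \sum_l m_{W_l}$. Moreover $\ord_W f_m \ge -\ell_{\emptyset}(m)$, by \eqref{eqn:light} for the tree $\cT' \cup \{W\}$. Substituting these bounds, we obtain the claim.
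\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
Lemma \ref{lem:weighting} gives the weighting $c$. Its weights are positive, so $c(S) = 0$ only for $S = \emptyset$ and $S = [n]$. For these sets $\ord_S$ is trivial on $\cO(\rM_{0,n})$. Hence $\cB$ satisfies Definition \ref{def:obstruction}(2), by Lemmas \ref{lem:ring} and \ref{lem:contains}.

Let $f \in \cA(\cS)$. The children of the root of $\cT$ are $W$ and the set $C$ of heavy and light blocks. Lemma \ref{lem:bounds} provides linear forms $\ell_a$, $a \in C$, with nonnegative coefficients. The form $\ell_{H_0}$ has a positive coefficient on each reservoir block and on each $W_l$. So Lemma \ref{lem:forget} applies, and $\bar f \in \cO(\rM_{0,C})$.

For two light blocks $a$ and $b$, Lemmas \ref{lem:forget} and \ref{lem:bounds}(1) give
\[
	\ord_{\{a,b\}} \bar f \ge \ord_{W \cup a \cup b} f_0 \ge 0 .
\]
Place the heavy blocks at $0$, $1$, $\infty$. Then $\bar f$ is a regular function on a product of copies of $\Omega$, one for each light block. Its order along \eqref{eqn:walls} is at least $\ord_{S_E} f_0 \ge \ord_{S_E} f \ge 0$. Set the positions of all spare blocks equal to $2 \in \Omega$, and call the result $\rho(f)$. This does not lower the orders along \eqref{eqn:walls}, so $\rho(f) \in \cB$.

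The elements of $\cB$ depend only on the root coordinates of the blocks $H_g$, $P_i$, and $P_E$. In particular they have degree $0 \in \ZZ^{\cT}$. Hence $\rho$ is $\cB$-linear and $\rho(1) = 1$.
\end{proof}

\section{The Euclidean algorithm}\label{sec:Euclid}

In this section we extend the obstruction to all typical $k$ and prove the two main results.

\subsection{Adding a cluster}

\begin{proposition}\label{prop:step}
Let $3 \le k \le n-2$. If there is an obstruction for $(n,k)$, then there is one for $(n+k-1,k)$.
\end{proposition}

\begin{proof}
Let $(c, \cB, \rho)$ be an obstruction for $(n,k)$, with collection $\cS$. Let $W$ be a set of $k-1$ new marked points. Extend $c$ to a weighting $c^+$ of $[n] \sqcup W$ by giving the weight $1/(k-2)$ to the pairs inside $W$, and the weight $0$ to the pairs between $W$ and $[n]$. For $S \subset [n]$ and $Y \subset W$,
\[
	c^+(S \cup Y) = c(S) + \frac{|Y|(k - 1 - |Y|)}{k-2} .
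\]
The last term is $0$ if $Y$ is $\emptyset$ or $W$. Otherwise it is at least $1$, with equality when $|Y| = 1$. Hence $c^+$ satisfies Definition \ref{def:obstruction}(1). Its collection $\cS^+$ consists of the members of $\cS$, all the sets $W \cup \{i\}$ with $i \in [n]$, and possibly some sets $S \cup Y$ with $c(S) = 0$.

Regard $\cB$ as a ring of functions which do not depend on the new points. On it we have $\ord_{S \cup Y} = \ord_S$. So $\cB \subset \cA(\cS^+)$. Also $c^+(S \cup Y) = 0$ implies $c(S) = 0$. Thus Definition \ref{def:obstruction}(2) holds.

Let $f \in \cA(\cS^+)$. Since $W \cup \{i\} \in \cS^+$ for all $i \in [n]$, Lemma \ref{lem:forget} applies to the tree $\{W\}$, with all $\ell_i = 0$. It gives $\bar f \in \cO(\rM_{0,n})$ with $\ord_S \bar f \ge \ord_S f \ge 0$ for $S \in \cS$. So $\bar f \in \cA(\cS)$, and $f \mapsto \rho(\bar f)$ is the required $\cB$-linear map.
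\end{proof}

We write the Euclidean algorithm of Definition \ref{def:typical} as
\[
	a_{-1} = n-2, \qquad a_0 = k-1, \qquad a_{j-2} = q_j a_{j-1} + a_j \quad (0 \le a_j < a_{j-1}).
\]

\begin{proposition}\label{prop:typical}
If $k$ is typical for $n$, then there is an obstruction for $(n,k)$.
\end{proposition}

\begin{proof}
Call an unordered pair $\{a,b\}$ of integers, both at least $2$, \emph{obstructed} if there is an obstruction for $(a+b+2, a+1)$. This is symmetric in $a$ and $b$, by taking complements. Proposition \ref{prop:step} says that if $\{a,b\}$ is obstructed, then so is $\{a, a+b\}$. Proposition \ref{prop:base} shows that $\{a,b\}$ is obstructed if $a \ge k_0$ and $b \ge 8a$.

By assumption there is $j \ge 1$ with $a_{j-1} \ge k_0$ and $q_j \ge 9$. Then $\{a_{j-1}, a_{j-2} - a_{j-1}\}$ is obstructed. Suppose that $j \ge 2$. One step shows that $\{a_{j-2}, a_{j-1}\}$ is obstructed, and $q_{j-1} - 1$ further steps show that $\{a_{j-2}, a_{j-3} - a_{j-2}\}$ is obstructed. By descending induction on $j$, we reach $\{a_0, a_{-1} - a_0\} = \{k-1, n-k-1\}$.
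\end{proof}

\begin{lemma}\label{lem:count}
The number of integers $2 \le k \le \lfloor n/2 \rfloor$ which are not typical for $n$ is $O(n^{19/20})$.
\end{lemma}

\begin{proof}
Let $L = \lfloor \log_9 n \rfloor$, and suppose that $k$ is not typical.

Suppose first that $a_j < k_0$ for some $0 \le j < L$. For the least such $j$ we have $q_1, \dots, q_j \le 8$. These quotients, together with $a_j$ and $n$, determine $k$. So there are at most $k_0 8^L$ such $k$.

Otherwise $q_1, \dots, q_L \le 8$. These are the first $L$ partial quotients of the continued fraction of $(k-1)/(n-2)$. The numbers in $[0,1]$ with given first $j$ partial quotients fill an interval. Its closure is parametrized by $x \mapsto (\alpha + \alpha' x)/(\beta + \beta' x)$, where $x \in [0,1]$, $\beta > 0$ and $\beta' \ge 0$. The next partial quotient is $\lfloor 1/x \rfloor$. The absolute value of the derivative of this map is nonincreasing. So the part with $x \le 1/9$ takes at least a ninth of the length.

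Hence $(k-1)/(n-2)$ lies in a union of $8^L$ closed intervals of total length at most $(8/9)^L$. This leaves at most $n(8/9)^L + 8^L \le 10 \cdot 8^L$ values of $k$. Finally, $8^L \le n^{\log_9 8}$ and $\log_9 8 < 19/20$.
\end{proof}

\subsection{Proofs of the main results}

\begin{theorem}\label{thm:rings}
If $k$ is typical for $n$, then $R(D)$ is not finitely generated for any $\QQ$-divisor $D \in \cC_k$. The union of these cones has volume $1 - O(n^{-1/20})$.
\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{prop:typical} and \ref{prop:criterion}.

If $\sum b_j B_j \in \cC_k$, then $b_k/\theta_k < b_j/\theta_j$ for all $j \ne k$. So the cones $\cC_k$ are disjoint. Let $\Theta = \sum_j \theta_j$. The volume of $\cC_k$ is the $k$-th barycentric coordinate of the ray through $\psi - B_k$, which is $(\theta_k - 1)/(\Theta - 1)$. Hence the complement of the union has volume at most
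\[
	\frac{1}{\Theta - 1} \Big( n + \sum_{k \text{ not typical}} \theta_k \Big).
\]
Since $j/2 \le \theta_j \le j$ for $j \le n/2$, the number $\Theta$ has order $n^2$. By Lemma \ref{lem:count}, the expression is $O(n^{-1/20})$.
\end{proof}

\begin{theorem}\label{thm:contraction}
If $k$ is typical for $n$, then no contraction of $\Mzn$ contracts all $B_j$ with $j \ne k$.
\end{theorem}

\begin{proof}
Suppose that $\phi : \Mzn \dashrightarrow Y$ is such a contraction. Summing the translates of an ample divisor, we find an $S_n$-invariant ample divisor $A$ on $Y$. Then $\phi^* A$ is symmetric and big. By \cite[Theorem 1.3]{KM96}, it is $\QQ$-linearly equivalent to $\sum b_j B_j$ with all $b_j > 0$. So for a large integer $e$, the divisor
\[
	D = \phi^* A + e \sum_{j \ne k} B_j
\]
lies in $\cC_k$. The divisors $B_j$ with $j \ne k$ are exceptional for $\phi$, and $\phi^{-1}$ contracts no divisor. Hence $R(D) = \bigoplus_m H^0(Y, \cO(mA))$, which is finitely generated. This contradicts Theorem \ref{thm:rings}.
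\end{proof}

\begin{remark}
\begin{enumerate}
\item The constant $k_0$ can be computed from the proof, but it is very large. By \cite{Bra26} one may take $r = 5$ instead of $r = 132$.
\item Our method leaves Question \ref{que:Moon} open when $k \ge 3$ is not typical. This includes small values of $k$, the value $k = n/2$, and the case in which $k-1$ and $n-k-1$ are consecutive Fibonacci numbers. We also make no claim about birational contractions which are not $S_n$-equivariant.
\end{enumerate}
\end{remark}

\end{document}
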